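\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}
{\begin{trivlist}\item \textsc{Proof:}~}{\hfill $\Box$\end{trivlist}}
\newenvironment{proofof}[1]
{\begin{trivlist}\item \textsc{Proof of #1:}~}{\hfill $\Box$\end{trivlist}}

\newcommand{\st}{\operatorname{st}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\kind}{\boldsymbol{k}_{\mathrm{ind}}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Non-valuational residue fields of o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal field with theory $T$ and a proper convex subring $V$. By a theorem of Ma\v{r}\'{i}kov\'{a}, the residue field $\kind$ with its induced structure is o-minimal if and only if all bounded definable one-variable functions converge along $V$. We determine exactly the theories $T$ for which convergence can be weakened to the Cauchy condition. For these theories it suffices to test the functions definable without parameters, and $\kind$ is o-minimal as soon as it is non-valuational. An o-minimal expansion of the real field has such a theory if and only if it is primitive recursively bounded, and then $\kind$ is o-minimal if and only if $V$ is $T$-convex.
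\end{abstract}

\section{Introduction}

In this paper $R$ is an o-minimal expansion of a real closed field, $T$ is its complete theory, and $P\preceq R$ is the definable closure of $\emptyset$. We fix a proper convex subring $V$ of $R$, with maximal ideal $\ma$ and residue map $\st\colon V\to\bk=V/\ma$. The structure $\kind$ is the ordered field $\bk$ together with the relations $\st X:=\st(X\cap V^n)$, for definable $X\subseteq R^n$. Definability refers to $R$, not to $(R,V)$, and allows parameters. For $R_0\preceq R$, ``$R_0$-definable'' means that the parameters come from $R_0$.

\smallskip\noindent
Some notation: $I:=[-1,1]$, closed intervals have more than one point, and $|K|$ is the length of the interval $K$. We write $x>A$ if $x$ exceeds all elements of the set $A$. A statement holds \emph{for large $x\in A$} if it holds on a nonempty final segment of $A$. For $X\subseteq R^{1+n}$ we put $X(r):=\{x:(r,x)\in X\}$. The basic facts on o-minimal fields that we use are in \cite{book}.

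\smallskip\noindent
The condition $\Sigma(n)$ on $(R,V)$ says that for each definable $X\subseteq I^{1+n}$ the set $\st X(\epsilon)$ is independent of $\epsilon$ for large $\epsilon\in\ma$. The conjunction of all $\Sigma(n)$ is called $\Sigma$. Our starting point is the following result of Ma\v{r}\'{i}kov\'{a}.

\begin{theorem}[\cite{ax}, Theorem 1.2]\label{old}
$\kind$ is o-minimal $\iff (R,V)\models\Sigma(1)\iff(R,V)\models\Sigma$.
\end{theorem}

Let $f$ be a definable function whose domain contains all large $x\in V$. We say that $f$ \emph{converges} to $c\in R$ if for each $\delta>\ma$ we have $|f(x)-c|<\delta$ for large $x\in V$. We say that $f$ is \emph{Cauchy} if for each $\delta>\ma$ we have $|f(x)-f(x')|<\delta$ for large $x,x'\in V$. Then $\Sigma(1)$ means that every definable $f\colon R\to I$ converges (Lemma \ref{conv}). We consider two weaker axiom schemes, which do not ask for the existence of limits:
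\begin{trivlist}
\item $(R,V)\models\Delta$ means that every definable $f\colon R\to I$ is Cauchy.
\item $(R,V)\models\Delta_\emptyset$ means that every $\emptyset$-definable $f\colon R\to I$ is Cauchy.
\end{trivlist}
The structure $\kind$ is weakly o-minimal by \cite{bp}. As in \cite{mms}, it is called \emph{non-valuational} if no nonempty proper initial segment definable in it is closed under adding a fixed positive element. This property lies between o-minimality and $\Delta$. The distance between $\Delta$ and $\Sigma(1)$ turns out to be governed by the following measure of growth, which does not involve $V$.

\begin{definition}\label{rank}
A \emph{scale} is a definable, continuous, strictly increasing function $h\colon J\to R^{\geq2}$ on an interval $J$. Given $h$, an interval $K=[u,v]\subseteq J$ is
\begin{itemize}
\item \emph{$0$-large} if $h(v)\geq h(u)^2$;
\item \emph{$(n+1)$-large} if it contains a closed interval $K'$ all of whose closed subintervals of length $|K'|/h(u)$ are $n$-large.
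\end{itemize}
The scale $h$ has \emph{finite rank} if for some $n$ no interval is $n$-large. The theory $T$ has \emph{finite rank} if all scales in all its models do.
\end{definition}

We say that a scale \emph{crosses} $V$ if its image contains all large $x\in V$. Our first result sharpens Theorem \ref{old} for every pair $(R,V)$.

\begin{theorem}\label{general}
Let $R_0\preceq R$, and let $h$ be an $R_0$-definable scale of finite rank crossing $V$. If $h^{-1}$ is Cauchy, then it converges to an element of $R_0$. Consequently, $\kind$ is o-minimal if and only if $(R,V)\models\Delta$ and $h^{-1}$ converges for each scale $h$ of infinite rank that crosses $V$ and has its domain in $I$.
\end{theorem}

Recall from \cite{tconv} that $V$ is \emph{$T$-convex} if it is closed under all continuous $\emptyset$-definable functions $R\to R$. In that case $\kind$ is o-minimal (\cite{tconv}, \cite{tconv2}; see also Section 3 of \cite{thesis}). Our main theorem contains a converse.

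\begin{theorem}\label{main}
If $T$ has finite rank, then the following are equivalent:
\begin{enumerate}
\item $\kind$ is o-minimal;
\item $\kind$ is non-valuational;
\item $(R,V)\models\Delta$;
\item $(R,V)\models\Delta_\emptyset$;
\item $V$ is closed under every continuous $\emptyset$-definable function $R\to R$ under which $V\cap P$ is closed, and either $P\subseteq V$ or $(P,V\cap P)\models\Sigma(1)$.
\end{enumerate}
When $P\subseteq V$, condition 5 says that $V$ is $T$-convex.
\end{theorem}

For the equivalence of 1 and 3 the hypothesis is the weakest possible:

\begin{theorem}\label{converse}
If $T$ does not have finite rank, then some model of $T$ has a proper convex subring that satisfies $\Delta$ and whose residue field is not o-minimal.
\end{theorem}

Over the reals the hypothesis has a familiar meaning. Call $g\colon\mathbb{R}^{\geq0}\to\mathbb{R}$ \emph{primitive recursively bounded} if there is a primitive recursive $F$ with $g(n)\leq F(n)$ for large $n\in\N$.

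\begin{theorem}\label{real}
For the theory $T$ of an o-minimal expansion of the real field the following are equivalent:
\begin{enumerate}
\item[a)] every $\emptyset$-definable $g\colon\mathbb{R}^{\geq0}\to\mathbb{R}$ is primitive recursively bounded;
\item[b)] $T$ has finite rank;
\item[c)] in every model of $T$, every proper convex subring satisfying $\Delta$ is $T$-convex.
\end{enumerate}
If these hold, then for every $R\models T$ and every $V$,
$$\kind\text{ is o-minimal}\iff\kind\text{ is non-valuational}\iff V\text{ is $T$-convex}.$$
\end{theorem}

Finite rank is preserved when we name constants or pass to a reduct containing the field. So Theorem \ref{main} applies, for instance, to every o-minimal field that is definable with parameters on a model of $\mathrm{Th}(\mathbb{R}_{\mathrm{an},\exp})$ and has the same field operations. For such fields $T$-convexity may well fail when $\kind$ is o-minimal.

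\smallskip\noindent
The closest work after \cite{ax} is that of Ealy and Ma\v{r}\'{i}kov\'{a} \cite{mc}, \cite{qe}, who derive stable embeddedness of $\bk$ and quantifier elimination from the o-minimality of $\kind$. It is stated in \cite{mc} that the convex hull of $\mathbb{Q}$ always has an o-minimal residue field. In \cite{qe} a gap is pointed out, and the statement is kept only under additional hypotheses. Corollaries \ref{hull} and \ref{hull2} prove it under growth conditions. The known example of a residue field that is not o-minimal comes from a ring not closed under $\exp$ (\cite{thesis}, \cite{qe}). With Miller's dichotomy \cite{miller}, the idea of that example already gives the last display of Theorem \ref{real} for exponentially bounded $T$. That argument stops at exponential growth, and Chernikov, Kaplan and Padgett \cite{ckp} have recently shown that o-minimal structures can grow faster.

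Several ideas are borrowed from models of arithmetic. The conditions $\Delta$ and $\Sigma(1)$ resemble the semiregular and the strong cuts of Kirby and Paris \cite{kp}. Our nested interval constructions adapt their method of indicators, and Definition \ref{rank} is modelled on the $\omega^n$-large sets of Ketonen and Solovay \cite{ks}.

\smallskip\noindent
We do not construct a theory of infinite rank here, and we prove that finite rank is necessary only for the statements involving $\Delta$. In particular we leave the following question open: does a) of Theorem \ref{real} follow if all convex subrings with o-minimal residue field, in all models of $T$, are $T$-convex? Proposition \ref{strong} gives this with the provably recursive functions of Peano arithmetic in place of the primitive recursive ones.

\section{Large intervals}

Since $V$ has no largest element and $R^{>V}$ has no smallest one, o-minimality gives:

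\begin{lemma}\label{spill}
Let $R_0\preceq R$, and let $X\subseteq R$ be $R_0$-definable. If $X$ contains arbitrarily large elements of $V$, or arbitrarily small elements of $R^{>V}$, then $X$ contains an interval $(\alpha,\beta)$ with $2\leq\alpha\in V\cap R_0$ and $V<\beta\in R_0\cup\{+\infty\}$. An $R_0$-definable function defined for large $x\in V$ is continuous, and constant or strictly monotone, on such an interval.
\end{lemma}

\begin{lemma}\label{conv}
\begin{enumerate}
\item[a)] $(R,V)\models\Sigma(1)$ if and only if every definable $f\colon R\to I$ converges.
\item[b)] If $\kind$ is non-valuational, then $(R,V)\models\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By cell decomposition and the substitution $x=1/\epsilon$, the condition $\Sigma(1)$ says:
\begin{equation}\label{sig}
\parbox{0.8\textwidth}{for each definable $f\colon R\to I$ there is $b>V$ such that $f(x)-f(b)\in\ma$ whenever $V<x\leq b$.}
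\end{equation}
Let $f\colon R\to I$ be definable. Changing its sign if necessary, we may assume that $f$ is weakly increasing on $[\alpha,\beta]$, where $2\leq\alpha\in V<\beta$.

If $b$ is as in (\ref{sig}), then Lemma \ref{spill}, applied to the sets $\{x:|f(x)-f(b)|<\delta\}$, shows that $f$ converges to $f(b)$. Conversely, let $f$ converge to $c$. For $x\in V^{\geq\alpha}$ monotonicity gives $f(x)<c+\delta$ for all $\delta>\ma$, so $f(x)<c+1/x$. By Lemma \ref{spill} there is $b$ with $V<b\leq\beta$ and $f(b)<c+1/b$. If $V<x\leq b$, then $c-\delta<f(x)<c+1/b$ for all $\delta>\ma$, so $f(x)-c\in\ma$. This proves a).

Suppose $f$ is not Cauchy. Then there is $\delta\in V^{>\ma}$ such that for each $x\in V^{\geq\alpha}$ some $x'\in V^{>x}$ satisfies $f(x')\geq f(x)+\delta$. The set
$$\{z\in\bk:\ z\leq\st f(x)\text{ for some }x\in V^{\geq\alpha}\}$$
is definable from the standard part of the graph of $f|_{[\alpha,\beta]}$. It is a nonempty proper initial segment closed under adding $\st\delta$. This proves b).
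\end{proof}

For fixed $n$, being $n$-large is a first-order property of the endpoints and of the parameters of the scale. It is invariant under increasing affine changes of the variable.

\begin{lemma}\label{basic}
Fix a scale $h\colon J\to R^{\geq 2}$.
\begin{enumerate}
\item[a)] A closed subinterval of $J$ that contains an $n$-large interval is $n$-large.
\item[b)] If $K=[u,v]$ is $(n+1)$-large, witnessed by $K'$, then $K$ and both halves of $K'$ are $n$-large, and $h\geq h(u)^2$ on the right half of $K'$.
\item[c)] If $h$ has infinite rank, then for all $m,n\in\N$ there is an $n$-large interval on which $h\geq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is clear for $n=0$. In the inductive step the same witness $K'$ works, since moving $u$ to the left increases $|K'|/h(u)$. As $h(u)\geq2$, part a) shows that the halves of $K'$ are $n$-large, and hence so is $K$. By induction the left half is $0$-large, which gives b). Part c) follows by applying b) repeatedly.
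\end{proof}

Here is the idea of the next proof. If $h^{-1}$ is Cauchy, it approaches a cut in the domain of $h$. Suppose that a step of length $\theta(y)$, starting at a point $y$ below the cut, always covers an $n$-large interval, and that $\theta(y)$ tends to $0$ at the cut. If steps of length $\sqrt{\theta(y)}$ could jump over the cut, then the monotonicity theorem would produce a limit of $h^{-1}$. So in the absence of a limit they cannot. But one such step consists of very many steps of the first kind, and this yields $(n+1)$-large intervals below the cut.

\begin{lemma}\label{key}
Let $R_0\preceq R$, let $h\colon J\to R^{\geq2}$ be an $R_0$-definable scale crossing $V$, and put $A:=h^{-1}(V)$. Suppose that $h^{-1}$ is Cauchy but converges to no element of $R_0$. Then for each $n$ there is an $R_0$-definable function $g_n$ such that, for large $y\in A$, we have $y<g_n(y)\in A$ and $[y,g_n(y)]$ is $n$-large. In particular, $h$ has infinite rank.
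\end{lemma}
\begin{proof}
Put $B:=J\setminus A$. Then $A<B$, and $B\neq\emptyset$ by Lemma \ref{spill}. By a \emph{neighbourhood} we mean an interval $(u,v)\subseteq J$ that meets both $A$ and $B$ and has its endpoints in $R_0\cup\{\pm\infty\}$. Lemma \ref{spill}, transported by $h$, shows that an $R_0$-definable property holding for large $y\in A$ holds on a neighbourhood. Likewise, an $R_0$-definable function defined for large $y\in A$ is continuous and monotone on a neighbourhood.

Call an $R_0$-definable function $\theta$ a \emph{gauge} if for each $\delta>\ma$ we have $\ma<\theta(y)<\delta$ for large $y\in A$. If $\theta$ is a gauge, then so is $\sqrt\theta$. A gauge cannot be weakly increasing on a neighbourhood. So it is positive, continuous and strictly decreasing on some neighbourhood $(u,v)$, and then
\begin{equation}\label{gauge}
\theta>\ma\ \text{ on }A\cap(u,v),\qquad\theta\in\ma^{>0}\ \text{ on }B\cap(u,v).
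\end{equation}

\smallskip\noindent
{\bf Claim.} If $\theta$ is a gauge, then $y+\theta(y)\in A$ for large $y\in A$.

Take a neighbourhood $(u,v)$ as in (\ref{gauge}) on which $\sigma(y):=y+2\theta(y)$ is monotone. Suppose $\sigma$ is weakly decreasing there. For $y\in A\cap(u,v)$ and $z\in(y,v)$ we get $z<\sigma(z)\leq\sigma(y)$. So $v$ is finite, and $0<v-y\leq2\theta(y)$. Hence $h^{-1}$ converges to $v\in R_0$, contrary to assumption.

Thus $\sigma$ is increasing on $(u,v)$. Let $y\in A\cap(u,v)$, and suppose $y+\theta(y)\notin A$. Then there is $z\in B\cap(u,v)$ with $z\leq y+\theta(y)$. By (\ref{gauge}) we have $2\theta(z)<\theta(y)$, so
$$\sigma(z)\leq y+\theta(y)+2\theta(z)<y+2\theta(y)=\sigma(y).$$
Since $z>y$, this is a contradiction, and the claim is proved.

\smallskip\noindent
{\em Construction of $g_n$:\/} As $V$ is a ring, we can take $g_0(y):=h^{-1}(h(y)^2)$. Given $g_n$, put
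$$\theta(y):=g_n(y)-y+\frac1{h(y)}.$$
Since $h^{-1}$ is Cauchy, $\theta$ is a gauge. Take $(u,v)$ as in (\ref{gauge}), and let $y\in A$ be large. Then $\theta(y)>h(y)^{-2}>\ma$. By (\ref{gauge}) and the intermediate value theorem there is a unique $w=w(y)\in(y,v)$ with $\theta(w)=h(y)^{-2}$, and $w\in A$. The function
$$g_{n+1}(y):=w+\frac1{h(y)}=w+\sqrt{\theta(w)}$$
is $R_0$-definable, and $g_{n+1}(y)\in A$ by the claim applied to $\sqrt\theta$.

Let $K':=[w,g_{n+1}(y)]\subseteq A$. For $z\in K'$ we have
$$g_n(z)-z<\theta(z)\leq\theta(w)=\frac{|K'|}{h(y)}.$$
So each closed subinterval of $K'$ of length $|K'|/h(y)$ contains an $n$-large interval $[z,g_n(z)]$, and is therefore $n$-large. Hence $[y,g_{n+1}(y)]$ is $(n+1)$-large.
\end{proof}

\begin{proofof}{Theorem \ref{general}}
The first assertion is contained in Lemma \ref{key}. By Theorem \ref{old} and Lemma \ref{conv}, $\kind$ is o-minimal if and only if all definable $f\colon R\to I$ converge. By Lemma \ref{spill}, for large $x\in V$ such an $f$ either is constant or agrees up to sign with the inverse of a scale that crosses $V$ and has its domain in $I$. Conversely, the inverse of such a scale extends to a definable function $R\to I$. The second assertion now follows from the first.
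\end{proofof}

\section{$\Delta_\emptyset\Rightarrow\Sigma$}

The argument just given also shows:

\begin{lemma}\label{limit}
Suppose $T$ has finite rank and $R_0\preceq R$. Then every $R_0$-definable Cauchy function $R\to I$ converges to an element of $R_0$.
\end{lemma}

Control over the limit is what allows us to remove parameters. The next two lemmas make no assumption on the rank.

\begin{lemma}\label{descent}
Let $R_0\preceq R$ and $V_0:=V\cap R_0$. Suppose every $R_0$-definable $f\colon R\to I$ converges to an element of $R_0$. Then:
\begin{enumerate}
\item[a)] if $g\colon R\to R$ is continuous and $R_0$-definable with $g(V_0)\subseteq V_0$, then $g(V)\subseteq V$;
\item[b)] if $V_0\neq R_0$, then $(R_0,V_0)\models\Sigma(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\geq0$ put $G(x):=x+\max\{|g(t)|:|t|\leq x\}$. Then $G$ is $R_0$-definable, continuous and strictly increasing. If $x\in V_0^{\geq 0}$, the maximum is attained at a point of $V_0$, so $G(x)\in V_0$. Suppose $g(V)\not\subseteq V$. Then $G(a)>V$ for some positive $a\in V$, and necessarily $a>V_0$. It follows that
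$$V_0<G^{-1}(x)<a\qquad\text{for all }x\in V^{\geq a}.$$
Let $f(x):=1/G^{-1}(x)$ for $x\geq G(1)$, and $f(x):=1$ otherwise. Then $f$ converges to some $c\in R_0$. For large $x\in V$ we have $|f(x)-c|<1/(2a)$ and $f(x)>1/a$, hence $1/(2a)<c<2f(x)$. So $2/c\in V_0$ and $G^{-1}(x)<2/c$, a contradiction. This proves a).

Let $f\colon R\to I$ be $R_0$-definable with limit $c\in R_0$, and let $\delta\in R_0$ be greater than the maximal ideal $\ma\cap R_0$ of $V_0$. Then $\delta>\ma$. By Lemma \ref{spill} the set $\{x:|f(x)-c|<\delta\}$ contains an interval $(\alpha,\beta)$ with $\alpha\in V_0$ and $\beta>V$. So $f|_{R_0}$ converges to $c$ in $(R_0,V_0)$, and b) follows from Lemma \ref{conv}.
\end{proof}

The following lemma should be compared with the axiomatization of $T$-convex rings in \cite{tconv} and the criteria for elementary extensions in \cite{qe}.

\begin{lemma}\label{embed}
Suppose that $V_0:=V\cap P\neq P$, and that $V$ is closed under every continuous $\emptyset$-definable function $R\to R$ under which $V_0$ is closed. Then there is $(R',V')\equiv(P,V_0)$ with $R\preceq R'$ and $V'\cap R=V$.
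\end{lemma}
\begin{proof}
Let $\bar a$ be a nonempty tuple from $V$, let $\bar b$ be a nonempty tuple from $R\setminus V$, and let $\phi$ be a parameter-free formula with $R\models\phi(\bar a,\bar b)$. By compactness it suffices to find tuples $\bar a'$ from $V_0$ and $\bar b'$ from $P\setminus V_0$ with $P\models\phi(\bar a',\bar b')$.

Fix $y_0\in P$ with $y_0>V$. Let $S$ be the set of all $(x,y)\in R\times(0,y_0]$ for which there are $\bar a',\bar b'$ satisfying $\phi$ with $\max_i|a'_i|\leq x$ and $\min_j|b'_j|\geq y$. Put $s(x):=\sup(\{0\}\cup S(x))$. Then $s$ is $\emptyset$-definable and weakly increasing, and $s(a)>V$ for $a:=\max_i|a_i|\in V$.

Suppose $s(V_0)\subseteq V_0$. By Lemma \ref{spill} there are $\alpha\in V_0$ and $\beta\in P$, $\beta>V$, such that $s$ is continuous on $[\alpha,\beta]$. The function $g(x):=s(\min\{\max\{x,\alpha\},\beta\})$ is continuous and $\emptyset$-definable, and $g(V_0)\subseteq V_0$. But $g(a)\geq s(a)>V$, contrary to assumption.

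So $s(x)>V_0$ for some $x\in V_0$. Then $(x,s(x)/2)\in S$. Since $P\preceq R$, the witnesses $\bar a',\bar b'$ can be taken from $P$, and they are as required.
\end{proof}

\begin{proofof}{Theorem \ref{main}}
The implications $1\Rightarrow2$ and $3\Rightarrow4$ are clear, and $2\Rightarrow3$ is Lemma \ref{conv}. Lemmas \ref{limit} and \ref{descent}, with $R_0=P$, give $4\Rightarrow5$.

Assume 5. If $P\subseteq V$, then $V$ is $T$-convex, so $\kind$ is o-minimal. Otherwise take $(R',V')$ as in Lemma \ref{embed}. It satisfies the first-order scheme $\Sigma(1)$, hence $\Delta$. By Lemma \ref{limit}, applied in $(R',V')$ to the submodel $R$, every $R$-definable function from $R'$ to $[-1,1]$ converges to an element of $R$. Lemma \ref{descent} b) now gives $(R,V)\models\Sigma(1)$, and $\kind$ is o-minimal by Theorem \ref{old}.
\end{proofof}

\begin{corollary}\label{hull}
Suppose $T$ has finite rank.
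\begin{enumerate}
\item[a)] If $V$ is the convex hull of $\mathbb{Q}$, then $\kind$ is o-minimal.
\item[b)] If $\kind$ is o-minimal, $R_0\preceq R$ and $R_0\not\subseteq V$, then the residue field of $(R_0,V\cap R_0)$ is o-minimal.
\end{enumerate}
\end{corollary}
\begin{proof}
In a), $\bk$ is archimedean, so $\kind$ is non-valuational. For b), combine Lemmas \ref{limit} and \ref{descent} with Theorem \ref{old}.
\end{proof}

\section{Theories of infinite rank}

We now prove Theorem \ref{converse}. Let $h$ be a scale of infinite rank in a model $M$ of $T$. We may assume that $M$ is $\aleph_1$-saturated. In the two lemmas below everything takes place in $M$. Call an interval $[u,v]$ \emph{huge} if $h(u)>\N$ and $[u,v]$ is $n$-large for every $n$. Huge intervals exist by Lemma \ref{basic} and saturation.

\begin{lemma}\label{pigeon}
Let $K=[u,v]$ be huge, let $a:=h(u)$, and let $F\colon K\to I$ be definable. Then there are $\ell>0$, $N\in\N$ and a closed interval $L\subseteq K$ of length $4\ell$ such that all closed subintervals of $L$ of length $\ell$ are huge and
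$$|F(y)-F(z)|\leq\frac{N}{a\ell}\,|y-z|\qquad\text{for all }y,z\in L.$$
\end{lemma}
\begin{proof}
By saturation and Lemma \ref{basic} b), some closed $K'\subseteq K$ witnesses simultaneously for all $n$ that $K$ is $(n+1)$-large. So all closed subintervals of $K'$ of length $\ell:=|K'|/a$ are huge. By o-minimality, for some positive $m\in\N$ there is an open subinterval of $K'$ of length $|K'|/m$ on which $F$ is $C^1$ and $F'$ is monotone and of constant sign.

Let $y$ lie in the middle third of this subinterval. Then $|F'|\geq|F'(y)|$ on one of the outer thirds, where $F$ varies by at most $2$. By the mean value theorem, $|F'(y)|\leq6m/|K'|=6m/(a\ell)$. The middle third has length $a\ell/(3m)>4\ell$, so we can take $L$ inside it and $N:=6m$.
\end{proof}

Apply Lemma \ref{pigeon} to $F=1/h$, and note that $N/a<1$. After an increasing affine change of variable that turns a subinterval of $L$ of length $\ell$ into $[0,1]$, we may assume that $[0,1]$ is huge and that $1/h$ is $1$-Lipschitz on it. Consequently every $0$-large $[u,v]\subseteq[0,1]$ satisfies
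\begin{equation}\label{length}
v-u\geq\frac1{h(u)}-\frac1{h(u)^2}\geq\frac1{2h(u)}.
\end{equation}

\begin{lemma}\label{step}
Let $K=[u,v]\subseteq[0,1]$ be huge, let $F\colon[0,1]\to I$ be definable, and let $r\in M$. Then there is a huge $\tilde K=[\tilde u,\tilde v]\subseteq K$ such that
\begin{enumerate}
\item[a)] $h(\tilde u)\geq h(u)^2$;
\item[b)] $F$ varies by at most $h(u)^{-1/2}$ on $\tilde K$;
\item[c)] $|y-r|\geq1/(4h(\tilde u))$ for all $y\in\tilde K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\ell,N,L$ from Lemma \ref{pigeon}, and cut $L$ into consecutive closed intervals $L_0,L_1,L_2,L_3$ of length $\ell$. All four are huge, and on each of them $F$ varies by at most $N/h(u)<h(u)^{-1/2}$. Since $L_0$ is $0$-large, $h\geq h(u)^2$ on $L_1$ and on $L_3$. One of these two intervals has distance at least $\ell/2$ from $r$; let it be $\tilde K$. Then c) follows from (\ref{length}).
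\end{proof}

\begin{proofof}{Theorem \ref{converse}}
Assume first that the language is countable. We build huge intervals $K_i=[u_i,v_i]$ with $[0,1]=K_0\supseteq K_1\supseteq\cdots$, obtaining $K_{i+1}$ from $K_i$ by applying Lemma \ref{step} to some pair $(F,r)$. Let $R\preceq M$ be generated by the parameters of $h$ and all $u_i,v_i$. At each stage only countably many pairs $(F,r)$ are definable over the elements chosen so far. So we can arrange that every pair definable over $R$ is used at infinitely many stages.

Put $a_i:=h(u_i)$ and
$$V:=\{x\in R:\ |x|\leq a_i\text{ for some }i\}.$$
We have $a_i^2\leq a_{i+1}$, and $a_j<h(v_i)$ for all $i,j$. Hence $V$ is a proper convex subring of $R$, and $V^{\geq a_i}\subseteq h(K_i)$ for all $i$.

Let $f\colon R\to I$ be definable. If $(f\circ h,0)$ is used at stage $i$, then $f$ varies by at most $a_i^{-1/2}$ on $V^{\geq a_{i+1}}$. This happens for infinitely many $i$, and any $\delta>\ma$ exceeds $a_i^{-1/2}$ for large $i$. So $(R,V)\models\Delta$.

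Let $f_0\colon R\to I$ be $h^{-1}$ on $h([0,1])$ and $0$ elsewhere, and let $r\in R$. If $r$ is used at stage $i$, then $|f_0(x)-r|\geq1/(4a_{i+1})>\ma$ for all $x\in V^{\geq a_{i+1}}$. So $f_0$ does not converge, and $\kind$ is not o-minimal by Lemma \ref{conv} and Theorem \ref{old}.

For an arbitrary language, fix a $\emptyset$-definable family of functions containing $f_0$. Consider $T$ together with the axioms for a proper convex subring, the scheme $\Delta$, and the sentence saying that some member of the family maps into $I$ and does not converge. Any finitely many of these sentences lie in a countable sublanguage in which the ordered field and $h$ are definable. They have a model by the case already treated, so compactness finishes the proof.
\end{proofof}

\section{Expansions of the real field}

For integers $x\geq2$ put $F_0(x):=x^2$, and let $F_{n+1}(x):=F_n^{(x)}(x)$, where the superscript denotes iteration. This is a version of the Ackermann hierarchy. Each $F_n$ is primitive recursive and strictly increasing, with $F_n(x)\geq x^2$. Every primitive recursive function is eventually dominated by some $F_n$.

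\begin{lemma}\label{ack}
Let $h$ be a scale in any o-minimal field, let $[u,v]$ be $n$-large, and let $a\in\N$ satisfy $2\leq a\leq h(u)$. Then $h(v)\geq F_n(a)$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Let $K'$ witness that $[u,v]$ is $(n+1)$-large, and divide $K'$ into $a$ intervals of equal length. They are $n$-large by Lemma \ref{basic} a). By the inductive hypothesis, $h\geq F_n^{(j)}(a)$ at the right endpoint of the $j$-th one. Now take $j=a$.
\end{proof}

Before specializing $T$ we note a consequence that holds for every $R$.

\begin{corollary}\label{hull2}
Let $V$ be the convex hull of $\mathbb{Q}$ in $R$, and suppose $\kind$ is not o-minimal. Then for each $n$ there is a definable function $G$ with $F_n(a)\leq G(a)\in V$ for large $a\in\N$.
\end{corollary}
\begin{proof}
Since $\bk$ is archimedean, $(R,V)\models\Delta$. By Theorem \ref{general} there is a scale $h$ crossing $V$ whose inverse is Cauchy and does not converge. Take $g_n$ from Lemma \ref{key}, put $G:=h\circ g_n\circ h^{-1}$, and apply Lemma \ref{ack}.
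\end{proof}

From now on $T$ is the theory of an o-minimal expansion $\mathcal{R}$ of the real field. Then $P$ is archimedean, so $P\subseteq V$ for all $R\models T$ and all $V$. Let $\mathcal{G}$ be the set of $\emptyset$-definable scales $g$ with domain $[0,\infty)$ and $g(x)\geq x+2$. For a continuous $\emptyset$-definable $g_1\colon\mathbb{R}\to\mathbb{R}$, the function $x+2+\max_{|t|\leq x}|g_1(t)|$ belongs to $\mathcal{G}$. It follows that every $\emptyset$-definable one-variable function is eventually dominated by a member of $\mathcal{G}$, and that $V$ is $T$-convex if and only if $g(V^{\geq0})\subseteq V$ for all $g\in\mathcal{G}$.

\begin{lemma}\label{pr}
A function $g\in\mathcal{G}$ has finite rank if and only if it is primitive recursively bounded.
\end{lemma}
\begin{proof}
Suppose that $g(x)\leq F_m(x)$ for large $x\in\N$, but that $g$ has infinite rank. By Lemma \ref{basic} c) there are $(m+2)$-large intervals in $\mathbb{R}$ arbitrarily far to the right. Let $[w,v']$ be the right half of a witness for one of them, and let $x:=\lfloor w\rfloor$. Then $[w,v']$ is $(m+1)$-large, and $v'\leq2w\leq 2x+2$. For large $x$, Lemma \ref{ack} gives
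$$F_m(x^2)\leq F_{m+1}(x)\leq g(v')\leq F_m(2x+2),$$
which is absurd.

Now suppose that $g$ is not primitive recursively bounded, and put $f:=g^{-1}$. Given $n$, there are arbitrarily large $a_0\in\N$ with $b_0:=F_n(a_0)\leq g(a_0)$. For such $a_0$ we have $0\leq f\leq a_0$ on $[a_0,b_0]$. Assume that $[a_i,b_i]\subseteq[a_0,b_0]$ has been chosen, with $i<n$ and $b_i=F_{n-i}(a_i)$. Put $x_j:=F_{n-i-1}^{(j)}(a_i)$. On one of the intervals $[x_j,x_{j+1}]$ with $1\leq j<a_i$ the function $f$ increases by at most $a_0/(a_i-1)$; call it $[a_{i+1},b_{i+1}]$. Then $b_{i+1}=F_{n-i-1}(a_{i+1})$ and
\begin{equation}\label{nest}
a_i^2\leq a_{i+1}<b_{i+1}\leq b_i,\qquad f(b_{i+1})-f(a_{i+1})\leq\frac{a_0}{a_i-1}.
\end{equation}
By compactness, some $R\succeq\mathcal{R}$ contains elements $a_i,b_i$ $(i\in\N)$ with $a_0>\mathbb{R}$ that satisfy (\ref{nest}) for all $i$. Then $V:=\bigcup_i[-a_i,a_i]$ is a proper convex subring, and $f$ is Cauchy by (\ref{nest}). Since $f(x)>\mathbb{R}$ for $x\geq a_0$, the function $f$ converges to no element of $P$. By Lemma \ref{key}, $g$ has infinite rank in $R$, and hence in $\mathcal{R}$.
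\end{proof}

The next statement needs no bound on the other definable functions. For example, it applies to the growth of the transexponential function of \cite{ckp}.

\begin{lemma}\label{closed}
If $R\models T$, $(R,V)\models\Delta$, and $g\in\mathcal{G}$ is primitive recursively bounded, then $g(V^{\geq0})\subseteq V$.
\end{lemma}
\begin{proof}
Suppose $g(a)>V$, where $0<a\in V$. Then $0<g^{-1}(x)/a<1$ for large $x\in V$. By $\Delta$ the function $g^{-1}/a$ is Cauchy, and since $a\in V$, so is $g^{-1}$. By Lemma \ref{pr} and Theorem \ref{general}, $g^{-1}$ converges to some $c\in P$. But $g^{-1}(x)>|c|+1$ for all $x>g(|c|+1)$, and $g(|c|+1)\in P\subseteq V$. This is a contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{real}}
Lemma \ref{closed} gives a) $\Rightarrow$ c). Since $T$-convex rings have o-minimal residue fields, Theorem \ref{converse} gives c) $\Rightarrow$ b). Lemma \ref{pr} gives b) $\Rightarrow$ a). The last assertion is Theorem \ref{main} with $P\subseteq V$.
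\end{proofof}

Finally we show that o-minimality of $\kind$ cannot imply $T$-convexity without some bound on growth. We use the following consequence of the existence of indicators for strong cuts (\cite{kp}, \cite{paris}). Let $M$ be a countable model of true arithmetic, let $a\in M$ be nonstandard, and let $b\in M$ exceed $F(a)$ for every provably recursive function $F$ of Peano arithmetic. Then $M$ has an initial segment $C$, closed under addition and multiplication, with $a\in C<b$, which is \emph{strong}: for each function $H$ coded in $M$ whose domain contains $C$, there is $c>C$ in $M$ such that $H(i)>C$ implies $H(i)>c$ for all $i\in C$.

\begin{proposition}\label{strong}
Suppose some $g\in\mathcal{G}$ is not eventually dominated by any provably recursive function of Peano arithmetic. Then there are $R\models T$ and $V$ such that $\kind$ is o-minimal and $V$ is not $T$-convex.
\end{proposition}
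\begin{proof}
We need a model of $\Sigma(1)$ in which $V$ is not closed under $g$. By compactness we may assume that the language is countable. Again by compactness, there are a countable $(R,M)\equiv(\mathcal{R},\N)$ and a nonstandard $a\in M$ with $\lfloor g(a)\rfloor>F(a)$ for all provably recursive $F$. Take a strong $C$ with $a\in C<\lfloor g(a)\rfloor$, and let $V$ be the convex hull of $C\cup-C$ in $R$. Then $V$ is a convex subring with $a\in V<g(a)$.

To verify (\ref{sig}), let $f\colon R\to I$ be definable. We may assume that $f$ is weakly increasing on $[\alpha,\beta]$, where $\alpha\in C<\beta\in M$. For $i,j\in M^{\leq\beta}$, let $H(i,j)$ be the least $x\in M\cap[\alpha,\beta]$ with $j(f(x)+1)\geq i$, and let $H(i,j):=\beta$ if there is none. Since $(R,M)\equiv(\mathcal{R},\N)$, the function $H$ is coded in $M$. Using a pairing function we get $c\in M$, with $C<c\leq\beta$, such that no value $H(i,j)$ with $i,j\in C$ satisfies $C<H(i,j)\leq c$.

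Suppose $V<x\leq c$ and $f(c)-f(x)>\ma$. Then there are $i,j\in C$, $j\geq1$, with $f(x)+1<i/j\leq f(c)+1$. Hence $x<H(i,j)\leq c$, a contradiction. So (\ref{sig}) holds with $b=c$, and $\kind$ is o-minimal by Theorem \ref{old}.
\end{proof}

\end{document}
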